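\documentclass[12pt,leqno]{article}
\usepackage{geometry,amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bpf}{\noindent{\sc Proof} : }
\newcommand{\epf}{\hfill$\diamondsuit$\vspace{.5cm}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\orho}{\overline{\rho}}

\title{A short proof that Muller's ratchet clicks\\ in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Audiffren and Pardoux on the Fleming--Viot model of Muller's ratchet: for all positive values of the mutation rate $\lambda$, the selection coefficient $\alpha$ and the population size $N$, the fittest class dies out in finite time, and this time has an exponential moment. The proof applies It\^o's formula to one concave function of the share of the fittest class within the two best classes. It gives an explicit bound, which does not depend on the initial condition.
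\end{abstract}

\section{Introduction}

Without recombination or back mutation, a child carries at least as many deleterious mutations as its parent. If the individuals with the fewest mutations happen to leave no equally fit descendant, their class is therefore lost for ever. This is the mechanism known as Muller's ratchet \cite{mul}, and each such loss is called a click.

In Haigh's model \cite{hai}, with $N$ individuals and discrete generations, clicks are unavoidable, because in each generation there is a fixed positive probability that every newborn mutates. No such argument is available for the diffusion version of the model, due to Etheridge, Pfaffelhuber and Wakolbinger \cite{epw}. Fix a population size $N>0$, a mutation rate $\lambda>0$ and a cost $\alpha>0$ per mutation. The frequencies $X_k(t)$, $k\ge0$, of the individuals with $k$ mutations satisfy
\begin{equation}\label{sde}
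dX_k=\left[\alpha(M_1-k)X_k+\lambda(X_{k-1}-X_k)\right]dt
+\sum_{\ell\ge0,\,\ell\ne k}\sqrt{\frac{X_kX_\ell}{N}}\,dB_{k,\ell}.
\end{equation}
Here $X_{-1}\equiv0$, $M_1=\sum_{k\ge0}kX_k$ is the mean load, the $B_{k,\ell}$ with $k>\ell$ are independent Brownian motions, and $B_{\ell,k}=-B_{k,\ell}$. The three terms account for selection, mutation and resampling.

The system has a unique weak solution as soon as $X(0)$ is a probability on $\mathbb{Z}_+$ with a finite moment of order $2+\delta$ for some $\delta>0$, see \cite[Theorem 3]{ap}, and \cite{psw} for an earlier result under an exponential moment. We shall use neither this moment condition nor uniqueness. Our statements hold for every solution, in the sense recalled in section \ref{sec2}.

Let $T_0=\inf\{t>0,\ X_0(t)=0\}$ be the time of the first click, and let
\begin{equation}\label{rho}
\orho=\frac38\left(\lambda\wedge\frac1{4N}\right)e^{-2N\alpha}.
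\end{equation}

\begin{theorem}\label{th1}
For every solution of \eqref{sde}, $\E[T_0]\le1/\orho$. In particular, $\P(T_0<\infty)=1$.
\end{theorem}

The same computation controls exponential moments.

\begin{theorem}\label{th2}
For every solution of \eqref{sde} and every $0<\rho<\orho$,
$$\E\left[\exp(\rho T_0)\right]\le\frac{\orho}{\orho-\rho}.$$
\end{theorem}

These statements contain Theorems 1 and 2 of Audiffren and Pardoux \cite{ap}, where $\orho$ is not explicit. We do not claim that \eqref{rho} gives the true order of the click rate. Much finer information on the process before the click, namely exponential convergence to a quasi--stationary distribution, has been obtained by Mariani, Pardoux and Velleret \cite{mpv}, through a long analysis and under a sixth moment condition.

The difficulty is that the growth rate $\alpha M_1-\lambda$ of the best class is unbounded and depends on all the other classes. The proof in \cite{ap} deals with this by controlling $M_1$. It shows that $X_0M_1^2$, and then $M_1$, keep returning to bounded sets until the click. From there it leads $X_0$ to zero in several stages, by means of time changes, comparison theorems and the strong Markov property.

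We avoid $M_1$ altogether by following
$$R=\frac{X_0}{X_0+X_1}.$$
The mean load acts in the same way on the classes $0$ and $1$, so it cancels from $R$, whose drift is just $\alpha R(1-R)-\lambda R^2$. The rest of the population affects $R$ only by multiplying its quadratic variation by $1/(X_0+X_1)\ge1$. For a concave test function, additional noise can only lower the drift. The problem thus reduces to an inequality for a function of one variable.

The cancellation of $M_1$ has been observed before. Heinzel, Pfaffelhuber and Wakolbinger \cite[Section 1.2]{hpw} compute the equation of $Q=X_0/X_1$, and use it for a heuristic discussion of the click rate. Our Lemma \ref{ratio} is their equation written for $R=Q/(1+Q)$. In this variable the process is defined up to $T_0$ even if $X_1$ vanishes, and the unbounded term $Q/(NX_1)$ in the drift of $Q$ disappears. It is also classical that relative frequencies within a subpopulation of a neutral Wright--Fisher diffusion form a time--changed Wright--Fisher diffusion. Coron, M\'el\'eard and Villemonais \cite[Section 3.2]{cmv} use this to study the successive extinctions of alleles. What we add is that the unknown factor $1/(X_0+X_1)$ can be discarded by concavity, after which a standard Lyapunov function argument proves both theorems.

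In section \ref{sec2} we derive the equation for $R$. In section \ref{sec3} we introduce the test function, prove Theorem \ref{th1}, and deduce that the ratchet clicks infinitely often. Section \ref{sec4} contains the proof of Theorem \ref{th2}.

\section{Preliminary results}\label{sec2}

We work on a probability space with a filtration $(\F_t)$ satisfying the usual conditions. By a solution we mean a family of continuous adapted processes $X_k\ge0$, $k\ge0$, such that a.s., for all $t\ge0$, $\sum_kX_k(t)=1$ and $\int_0^tM_1(s)ds<\infty$, and
\begin{equation}\label{mp}
\left\{
\begin{aligned}
dX_k&=\left[\alpha(M_1-k)X_k+\lambda(X_{k-1}-X_k)\right]dt+d\M_k,\\
d\langle\M_k,\M_\ell\rangle&=N^{-1}X_k(\delta_{k,\ell}-X_\ell)\,dt,
\end{aligned}
\right.
\end{equation}
where the $\M_k$ are continuous local martingales starting from $0$. The initial condition may be random. Every weak solution of \eqref{sde} is of this form: for $k\ne\ell$, the only Brownian motion shared by the equations for $X_k$ and $X_\ell$ is $B_{k,\ell}=-B_{\ell,k}$, which gives the brackets in \eqref{mp}.

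Writing $g=\alpha M_1-\lambda$, the first two equations read
\begin{equation}\label{two}
\left\{
\begin{aligned}
dX_0&=gX_0\,dt+d\M_0,\\
dX_1&=(gX_1-\alpha X_1+\lambda X_0)\,dt+d\M_1.
\end{aligned}
\right.
\end{equation}
We first check that a click is irreversible. This also covers the case $X_0(0)=0$.

\begin{lemma}\label{absorb}
Almost surely, $T_0=\inf\{t\ge0,\ X_0(t)=0\}$, and $X_0(t)=0$ for all $t\ge T_0$.
\end{lemma}

\bpf
By \eqref{two}, $X_0(t)\exp(-\int_0^tg(s)ds)$ is a nonnegative continuous local martingale with bounded initial value, hence a supermartingale. A nonnegative continuous supermartingale a.s. stays at $0$ after its first zero, see \cite[Proposition II.3.4]{ry}.
\epf

Define
$$\tau_n=\inf\{t\ge0,\ X_0(t)\le1/n\},\quad n\ge1.$$
By continuity and Lemma \ref{absorb}, $\tau_n\uparrow T_0$ a.s. Let $S=X_0+X_1$ and $R=X_0/S$, with $R=0$ when $X_0=0$. On the event $\{\tau_n>0\}$, both $S$ and $R$ stay in $[1/n,1]$ up to time $\tau_n$, since $X_0\le S\le1$. Stochastic differentials on $[0,T_0)$ are understood as identities between the processes stopped at $\tau_n$, for each $n$. On $\{\tau_n=0\}$ these identities are trivial.

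\begin{lemma}\label{ratio}
On $[0,T_0)$,
$$dR=\left[\alpha R(1-R)-\lambda R^2\right]dt+d\mathcal{N},
\qquad d\langle\mathcal{N}\rangle=\frac{R(1-R)}{NS}\,dt,$$
where $\mathcal{N}$ is a continuous local martingale on that interval.
\end{lemma}

\bpf
We apply It\^o's formula to $f(x,y)=x/(x+y)$, which is smooth on $\{x+y>0\}$, at the point $(x,y)=(X_0,X_1)$. With $s=x+y$,
$$f_x=\frac{y}{s^2},\quad f_y=-\frac{x}{s^2},\quad
f_{xx}=-\frac{2y}{s^3},\quad f_{xy}=\frac{x-y}{s^3},\quad f_{yy}=\frac{2x}{s^3}.$$
In particular $xf_x+yf_y=0$. By \eqref{two}, the first order terms contribute the drift
$$g\,(xf_x+yf_y)+(\lambda x-\alpha y)f_y=\frac{x(\alpha y-\lambda x)}{s^2}
=\alpha R(1-R)-\lambda R^2.$$
By \eqref{mp}, the second order terms contribute
$$\frac1{2N}\left[(xf_{xx}+yf_{yy})-(x^2f_{xx}+2xyf_{xy}+y^2f_{yy})\right],$$
and both parentheses vanish. Finally, the martingale part $d\mathcal{N}=f_x\,d\M_0+f_y\,d\M_1$ satisfies
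$$\frac{d\langle\mathcal{N}\rangle}{dt}
=\frac1N\left[xf_x^2+yf_y^2-(xf_x+yf_y)^2\right]
=\frac{xy}{Ns^3}=\frac{R(1-R)}{NS}.$$
\epf

\section{The ratchet clicks in finite time}\label{sec3}

Our test function is
$$\varphi(r)=\int_0^{\sqrt r}e^{-2N\alpha u^2}du,\quad r\ge0.$$
It maps $[0,1]$ into $[0,1]$, and for $r>0$,
\begin{equation}\label{phi}
\varphi'(r)=\frac{e^{-2N\alpha r}}{2\sqrt r}>0,\qquad
\varphi''(r)=-\left(2N\alpha+\frac1{2r}\right)\varphi'(r)<0.
\end{equation}
The exponential factor in $\varphi'$ is there to cancel selection. The factor $1/\sqrt r$ turns resampling into a negative drift away from $r=1$, and mutation provides one away from $r=0$.

\begin{proposition}\label{key}
For all $n\ge1$ and $t\ge0$,
\begin{equation}\label{decomp}
\varphi(R(t\wedge\tau_n))=\varphi(R(0))+\int_0^{t\wedge\tau_n}b(s)\,ds+L_n(t),
\end{equation}
where $b\le-\orho$ on $[0,T_0)$, and $L_n$ is a square integrable martingale with $L_n(0)=0$.
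\end{proposition}

\bpf
Lemma \ref{ratio} and It\^o's formula give \eqref{decomp}, with $L_n(t)=\int_0^{t\wedge\tau_n}\varphi'(R)\,d\mathcal{N}$ and
$$b=\left[\alpha R(1-R)-\lambda R^2\right]\varphi'(R)+\frac{R(1-R)}{2NS}\,\varphi''(R).$$
Since $\varphi''<0$ and $0<S\le1$, replacing $S$ by $1$ can only increase $b$. Hence, by \eqref{phi},
\begin{align*}
b&\le\left[\alpha R(1-R)-\lambda R^2-\alpha R(1-R)-\frac{1-R}{4N}\right]\varphi'(R)\\
&=-\left[\lambda R^2+\frac{1-R}{4N}\right]\varphi'(R).
\end{align*}
For $0<r\le1$ we have $\varphi'(r)\ge\frac12e^{-2N\alpha}$ and $r^2+(1-r)\ge\frac34$. Therefore $b\le-\orho$.

Moreover $r\varphi'(r)^2\le1/4$, and $S\ge1/n$ before $\tau_n$. Thus $\langle L_n\rangle_t\le nt/(4N)$, and $L_n$ is a square integrable martingale.
\epf

\noindent{\sc Proof of Theorem \ref{th1}} :
Taking expectations in \eqref{decomp}, and using $0\le\varphi(R)\le1$, we obtain
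$$0\le1-\orho\,\E[t\wedge\tau_n].$$
Let $t\to\infty$ and $n\to\infty$. By monotone convergence, $\E[T_0]\le1/\orho$.
\epf

The later clicks follow at once. For $k\ge1$, let $T_k=\inf\{t\ge T_{k-1},\ X_k(t)=0\}$.

\begin{corollary}
For all $k\ge0$, $\E[T_k]\le(k+1)/\orho$, and a.s. $X_0,\dots,X_k$ vanish on $[T_k,\infty)$. Consequently $\min\{k,\ X_k(t)>0\}\to\infty$ a.s. as $t\to\infty$.
\end{corollary}

\bpf
The case $k=0$ is given by Theorem \ref{th1} and Lemma \ref{absorb}. Suppose that the claim holds for $k$, and let $X'_j(t)=X_{k+1+j}(T_k+t)$, $j\ge0$. These frequencies add up to $1$, their mean is $M_1(T_k+t)-(k+1)$, and the mutation inflow $\lambda X_k(T_k+t)$ into $X'_0$ is zero. Hence $X'$ solves \eqref{mp} in the filtration $(\F_{T_k+t})_{t\ge0}$. By Lemma \ref{absorb}, its first click occurs at time $T_{k+1}-T_k$, and $X'_0$ vanishes from then on. Theorem \ref{th1} gives $\E[T_{k+1}-T_k]\le1/\orho$, which completes the induction.
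\epf

\section{Proof of Theorem \ref{th2}}\label{sec4}

Fix $0<\rho<\orho$, and let
$$U(t)=e^{\rho t}\left[\orho-\rho+\rho\,\varphi(R(t))\right].$$
Then $U(0)\le\orho$ and $U(t)\ge(\orho-\rho)e^{\rho t}$. By Proposition \ref{key} and integration by parts,
$$U(t\wedge\tau_n)=U(0)
+\rho\int_0^{t\wedge\tau_n}e^{\rho s}\Big[\big(\orho+b(s)\big)-\rho\big(1-\varphi(R(s))\big)\Big]ds
+\rho\int_0^te^{\rho s}dL_n(s).$$
The first integral is nonpositive, because $b\le-\orho$ and $\varphi(R)\le1$. The second one has mean zero. It follows that
$$(\orho-\rho)\,\E\left[e^{\rho(t\wedge\tau_n)}\right]\le\E[U(t\wedge\tau_n)]\le\orho.$$
Letting $t\to\infty$ and $n\to\infty$, we conclude by monotone convergence.
\epf

\end{document}
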